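\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\normalsize\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\center}{\thesubsection}{1em}{}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\dt}{\mathord{\bullet}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{\textbf{\normalsize A SHORT PROOF OF THE CHORD DIAGRAM EXPANSIONS OF\\ TREE-LIKE FUNCTIONAL EQUATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nabergall proved that the equation $G = xL(\phi(G))$ is solved by a weighted sum over connected chord diagrams when $L$ is a binomial 1-cocycle, and over connected top-cycle-free diagrams when $L$ is a divided power 1-cocycle. We give one short, self-contained proof of both statements, for arbitrary $\phi$. We allow diagrams to contain unmatched points, counted by an extra variable. Removing the root chord then gives a first-order recurrence, and the Leibniz rule turns this recurrence into the functional equation.
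\end{abstract}

\section{Introduction}

A chord diagram pairs up $2n$ points on a line, and it is connected if any two of its chords are linked by a sequence of crossings. Marie and Yeats \cite{MY} discovered that connected diagrams index the series solution of a Dyson-Schwinger equation from quantum field theory. Nabergall \cite{N} placed their equation in the family of \emph{tree-like equations}
\begin{align}
\label{tree_eq}
G(x,y) = xL(\phi(G(x,y))),
\end{align}
in which $\phi$ is a power series and $L$ is a Hochschild 1-cocycle for either the binomial or the divided power coproduct on polynomials in $y$. His main theorem \cite[Theorem 5.1]{N} expands the solution over all connected diagrams in the first case, and over those containing no top cycle in the second. Our purpose is to give a simpler proof of this theorem, which appears below as Theorem~\ref{main_thm}.

The difficulty is that $\phi(G)$ seems to call for a way of cutting a diagram into arbitrarily many pieces, whereas the statistics in the expansion are suited to the root-share decomposition, which cuts it into two. Marie and Yeats, who treated the binomial case with $\phi(z) = 1/(1-z)$, obtained one recurrence from the root-share decomposition but needed a second one, proved through a class of labeled binary trees. Hihn and Yeats \cite{HY} extended this approach, and Courtiel, Yeats, and Zeilberger \cite{CYZ} reproved its key formula through a bijection with bridgeless maps. Nabergall constructed a decomposition into many pieces directly, using 1-terminal and traced subdiagrams and shuffles of source-sink groups, and then studied its effect on top cycles. Later, Balduf et al.\ \cite{B} solved Dyson-Schwinger equations by Hopf-algebraic means as sums over tubings of rooted trees, and recovered the expansions of \cite{MY,HY} through a further bijection. As far as we know, only Nabergall's proof covers the divided power case.

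We show that the root-share decomposition suffices by itself, provided that diagrams may contain unmatched points, which we call dots. No decomposition into many pieces is needed, and neither are trees, maps, or Hopf algebras. After fixing notation in Section~\ref{cocycle_sec}, we show in Section~\ref{recurrence_sec} that (\ref{tree_eq}) follows from a first-order recurrence in an extra variable $u$. In Section~\ref{diagram_sec} we define dotted diagrams and their statistics. In Section~\ref{solution_sec} we verify the recurrence, with $u$ counting dots: a connected diagram with two or more chords arises uniquely by inserting one connected diagram at a dot of another. Any dot may be used in the binomial case, and only the first dot in the divided power case.

Several ingredients have precedents, although we prove everything we use. The root-share decomposition of diagrams without dots and its effect on terminal chords, Lemma~\ref{insert_lem}(i), come from Marie and Yeats \cite{MY}; see also Nijenhuis and Wilf \cite{NW}. Courtiel and Yeats \cite{CY} placed a prescribed number of marks between the points of a diagram in order to interpret the weights of \cite{HY}. Grouping unmatched points into blocks is an idea of Jel\'{i}nek \cite{J}, and Lemma~\ref{tight_lem} is essentially his description of top-cycle-free diagrams, read from right to left. The binomial half of Proposition~\ref{rec_prop} rests on the classical fact that the exponential of a derivation is multiplicative \cite{G}. It is a relative of the renormalization group argument of Kreimer and Yeats \cite{KY} and of the use of infinitesimal characters in \cite{B}. What we add is the dotted form of the decomposition, which carries arbitrary weights and detects top cycles, and the deduction of both expansions from the resulting recurrence.

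\section{Tree-like equations and their 1-cocycles}
\label{cocycle_sec}

Let $K$ be a field of characteristic zero, and let $\phi(z) = \sum_{k \geqslant 0}\phi_{k}z^{k}$ and $F(z) = \sum_{j \geqslant 0}f_{j}z^{j}$ be arbitrary elements of $K[[z]]$. (The normalization $\phi_{0} = 1$ of \cite{N} will not be needed.) The two linear operators on $K[y]$ that we consider are
\begin{align*}
L_{bin}(y^{n}) = \int_{0}^{y}F\Big(\frac{d}{dt}\Big)t^{n}\,dt \qquad\text{and}\qquad L_{div}(y^{n}) = y\sum_{j=0}^{n}f_{j}y^{n-j}.
\end{align*}
Put $e_{n} = y^{n}/n!$ in the \emph{binomial case} $L = L_{bin}$, and $e_{n} = y^{n}$ in the \emph{divided power case} $L = L_{div}$. In both cases
\begin{align}
\label{L_eq}
L(e_{n}) = \sum_{i+j=n}f_{j}e_{i+1}.
\end{align}

This formula is all we use about $L$, and it covers every 1-cocycle of the two coalgebras. Indeed, both coproducts are given by $\Delta(e_{n}) = \sum_{i+j=n}e_{i} \otimes e_{j}$. Apply the cocycle identity $\Delta \circ L = (\mathrm{id} \otimes L) \circ \Delta + L \otimes 1$ to $e_{n}$. The coefficient of $e_{0} \otimes e_{0}$ shows that $L(e_{n})$ has no constant term, and the coefficients of $e_{i} \otimes e_{1}$ then give (\ref{L_eq}) with $f_{j} = [y]L(e_{j})$.

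We let $L$ act on $K[y][[x]]$ coefficientwise in $x$. The coefficient of $x^{n+1}$ on the right of (\ref{tree_eq}) depends only on $G$ modulo $x^{n+1}$, so the equation has exactly one solution in $xK[y][[x]]$. It remains to exhibit that solution.

\section{From functional equation to first-order recurrence}
\label{recurrence_sec}

For $h \in K[[x,u]]$, write $h(0) \in K[[x]]$ for the result of setting $u = 0$, and define
\begin{align*}
\partial h = \frac{dh}{du} \quad \text{(binomial case)}, \qquad\qquad \partial h = \frac{h - h(0)}{u} \quad \text{(divided power case)}.
\end{align*}

\begin{proposition}
\label{rec_prop}
Suppose that the series $A_{n} \in x^{n+1}K[[x,u]]$, $n \geqslant 0$, satisfy
\begin{align}
\label{rec_eq}
A_{0} = x\phi(u), \qquad A_{n+1} = \gamma\,\partial A_{n}, \qquad\text{where}\quad \gamma = \sum_{j \geqslant 0}f_{j}A_{j}.
\end{align}
Then $G = \sum_{n \geqslant 0}A_{n}(0)L(e_{n})$ solves (\ref{tree_eq}).
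\end{proposition}
\begin{proof}
Define $K[[x]]$-linear maps $D$ and $E$ on $K[[x,u]]$ by
\begin{align*}
Dh = \gamma\,\partial h \qquad\text{and}\qquad E(h) = \sum_{n \geqslant 0}(D^{n}h)(0)\,e_{n}.
\end{align*}
Since $x$ divides $\gamma$, the map $E$ takes values in $K[y][[x]]$. Clearly $E(1) = 1$, and we claim that $E(gh) = E(g)E(h)$. In the binomial case $D$ is a derivation, and the claim follows from the Leibniz rule $D^{n}(gh) = \sum_{i}\binom{n}{i}(D^{i}g)(D^{n-i}h)$. In the divided power case $D(gh) = (Dg)h + g(0)Dh$, so by induction
\begin{align*}
D^{n}(gh) = (D^{n}g)h + \sum_{i=0}^{n-1}(D^{i}g)(0)\,D^{n-i}h,
\end{align*}
and the claim follows on setting $u = 0$.

We have $Du = \gamma$, and hence $D^{i+1}u = \sum_{j}f_{j}A_{i+j}$ by (\ref{rec_eq}). Together with (\ref{L_eq}) this gives
\begin{align*}
E(u) = \sum_{i,j \geqslant 0}f_{j}A_{i+j}(0)\,e_{i+1} = \sum_{n \geqslant 0}A_{n}(0)L(e_{n}) = G.
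\end{align*}
Thus $E$ sends $u^{k}$ to $G^{k}$ and every multiple of $u^{k}$ to a multiple of $x^{k}$, so $E(\phi(u)) = \phi(G)$. Finally, $A_{n} = D^{n}A_{0}$, and therefore
\begin{align*}
G = L\Big(\sum_{n \geqslant 0}A_{n}(0)\,e_{n}\Big) = L(E(A_{0})) = xL(E(\phi(u))) = xL(\phi(G)). &\qedhere
\end{align*}
\end{proof}

\section{Dotted diagrams and their statistics}
\label{diagram_sec}

We write diagrams as words, considered up to renaming the letters.

\begin{definition}[Dotted diagram, crossing, connected diagram]
A \emph{dotted diagram} $C$ is a finite word made of letters, each occurring exactly twice, and any number of \emph{dots} $\dt$. It is a \emph{chord diagram} if it has no dots. The letters are its \emph{chords}, and $|C|$ is their number. The first and second occurrences of a chord are its \emph{source} and \emph{sink}, together its \emph{endpoints}. Chords are \emph{earlier} or \emph{later} according to their sources, and the earliest is the \emph{root}. If $c\,d\,c\,d$ is a subsequence of $C$, then the chords $c$ and $d$ \emph{cross}, $c$ is a \emph{left neighbor} of $d$, and $d$ is a \emph{right neighbor} of $c$. The \emph{components} of $C$ are those of the crossing graph on its chords. We call $C$ \emph{connected} if it has exactly one component and neither begins nor ends with a dot.
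\end{definition}

Dots play no part in the next definition.

\begin{definition}[Intersection order, terminal chord]
Let $C$ be connected with root $r$. Its \emph{intersection order} lists $r$ first, followed by the components of $C - r$ in the order of their roots, each in its own intersection order. A chord is \emph{terminal} if it has no right neighbor. If the terminal chords have indices $t_{1}(C) < \cdots < t_{k}(C)$ in the intersection order, counting from $1$, then
\begin{align*}
f_{C} = f_{0}^{|C|-k}\prod_{i=2}^{k}f_{t_{i}(C) - t_{i-1}(C)}.
\end{align*}
\end{definition}

The right neighbors of a chord other than $r$ lie in its own component of $C - r$. By induction, the last chord in the intersection order is therefore terminal.

\subsection{Valency and top cycles}

The positions of a word are its \emph{points}, and the spaces between consecutive points are its \emph{gaps}. A chord \emph{covers} the points and gaps strictly between its endpoints. A nonempty dotted diagram is \emph{indecomposable} if each of its gaps is covered by a chord. Cutting at the uncovered gaps splits any dotted diagram into indecomposable ones, its \emph{blocks}. Note that a dot is either covered by a chord or is a block by itself. For a factor (contiguous subword) $W$ of a dotted diagram, let $\widehat{W}$ be the dotted diagram obtained by changing into a dot each letter that occurs only once in $W$.

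\begin{definition}[Tail, valency, tight diagram]
Let $c$ be a chord of a dotted diagram $C$, and let $Q$ be the part of $C$ after the source of $c$. The \emph{tail} of $c$ is $\widehat{Q}$. The sink of $c$ is a dot of the tail, and the block of the tail containing it is the \emph{sink block} of $c$. The \emph{valency} $\val(c)$ is the number of blocks of the tail before the sink block, and
\begin{align*}
\phi_{C} = \prod_{c}\phi_{\val(c)},
\end{align*}
the product being over all chords of $C$. The chord $c$ is \emph{tight} if its sink is the first dot of its sink block, and $C$ is \emph{tight} if all of its chords are.
\end{definition}

For example, in $123132$ the tail of chord $2$ has blocks $3\dt3$ and $\dt$, so this chord is tight and has valency $1$. In $123123$ the tail of chord $2$ is the single block $3\dt\dt3$, so this chord has valency $0$ and is not tight.

For chord diagrams, $\val(c)$ is the valency of \cite[Section 4.1]{N}. That valency is defined as $k + \ell$, where $k$ counts the left neighbors of $c$ that cross no chord later than $c$, and $\ell$ counts the consecutive indecomposable diagrams that directly follow the source of $c$ once all left neighbors of $c$ are deleted. To compare the two, note that the dots of the tail before the sink of $c$ are the sinks of the left neighbors of $c$. Such a neighbor crosses a chord later than $c$ exactly when that chord covers its sink. So, among the blocks before the sink block, the single dots are counted by $k$, and the others, with their dots deleted, are the diagrams counted by $\ell$.

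A \emph{top cycle} is a chord diagram of the form
\begin{align}
\label{top_eq}
p_{0}\;c\;(p_{1}p_{0})(p_{2}p_{1}) \cdots (p_{m}p_{m-1})\;c\;p_{m}, \qquad m \geqslant 1,
\end{align}
where the parentheses are only for readability. A chord diagram is \emph{top-cycle-free} if no subset of its chords forms a top cycle.

\begin{lemma}
\label{tight_lem}
A chord diagram is top-cycle-free if and only if it is tight.
\end{lemma}
\begin{proof}
Suppose the diagram contains (\ref{top_eq}). In the tail of $c$ the sinks of $p_{0}$ and $c$ are dots, and $p_{1}, \ldots, p_{m}$ cover every gap between them. So $c$ is not tight.

Conversely, suppose a chord $c$ is not tight. Then it has a left neighbor $p_{0}$ such that every gap between the sinks of $p_{0}$ and $c$ is covered by a chord later than $c$. As long as the sink of $p_{i}$ precedes that of $c$, consider the chords later than $c$ that cover the gap just after the sink of $p_{i}$, and let $p_{i+1}$ be the one with the rightmost sink. The sinks move to the right, so we stop at some $p_{m}$, $m \geqslant 1$, whose sink follows that of $c$. The source of $p_{i+1}$ precedes the sink of $p_{i}$. For $i \geqslant 1$ it also follows the sink of $p_{i-1}$, since otherwise $p_{i+1}$ would have been preferred to $p_{i}$. Hence these chords and $c$ appear in the order (\ref{top_eq}).
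\end{proof}

We also need the shape of a connected diagram as seen from its root.

\begin{lemma}
\label{root_lem}
A connected dotted diagram $C$ with root $r$ is indecomposable. If we write $C = r\,\dt^{a}\,W$, where $a \geqslant 0$ and $W$ does not begin with a dot, then $\widehat{W}$ is the sink block of $r$.
\end{lemma}
\begin{proof}
Chords in different blocks do not cross, so one block of $C$ contains all the chords. It contains the first and last points of $C$, so it is all of $C$. Next, the chords in a block of the tail of $r$ other than the sink block cross no chord of $C$ outside that block. By connectedness, every such block is a single dot of $C$. None follows the sink block, since $C$ does not end with a dot. Finally, the sink block either is the sink of $r$ alone or begins with a source, so it begins where $W$ does.
\end{proof}

\section{The two chord diagram solutions}
\label{solution_sec}

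Let $\mathcal{C}$ be the set of connected chord diagrams and $\mathcal{C}_{top}$ the subset of top-cycle-free ones.

\begin{theorem}[Nabergall \cite{N}]
\label{main_thm}
The unique solution of $G(x,y) = xL(\phi(G(x,y)))$ is
\begin{align*}
G(x,y) &= \sum_{C \in \mathcal{C}}f_{C}\phi_{C}x^{|C|}\frac{L_{bin}(y^{t_{1}(C)-1})}{(t_{1}(C)-1)!} &&\text{when } L = L_{bin}, \\
G(x,y) &= \sum_{C \in \mathcal{C}_{top}}f_{C}\phi_{C}x^{|C|}L_{div}(y^{t_{1}(C)-1}) &&\text{when } L = L_{div}.
\end{align*}
\end{theorem}

\subsection{Inserting a diagram at a dot}

Take two connected dotted diagrams on disjoint sets of letters: $C_{1}$, written as in Lemma~\ref{root_lem}, and $C_{2}$, with one of its dots chosen. We combine them by the rule
\begin{align}
\label{insert_eq}
C_{1} = r\,\dt^{a}\,W, \quad C_{2} = U\,\underline{\dt}\,V \qquad\longmapsto\qquad C = r\,\dt^{a}\,U\,W\,V,
\end{align}
where the chosen dot is underlined. For example, $C_{1} = 1\dt212$ and $C_{2} = 3\dt43\underline{\dt}4$ give $C = 1\dt3\dt432124$.

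\begin{lemma}
\label{insert_lem}
Rule (\ref{insert_eq}) is a bijection from triples $(C_{1}, C_{2}, \text{dot of } C_{2})$ onto the connected dotted diagrams with at least two chords. Moreover:
\begin{enumerate}
\item[(i)] $t_{1}(C) = t_{1}(C_{2}) + 1$ and $f_{C} = f_{t_{1}(C_{1})-1}f_{C_{1}}f_{C_{2}}$;
\item[(ii)] $\phi_{C} = \phi_{C_{1}}\phi_{C_{2}}$;
\item[(iii)] $C$ is tight if and only if $C_{1}$ and $C_{2}$ are tight and the chosen dot is the first dot of $C_{2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C_{2}$ is indecomposable, one of its chords covers the chosen dot. This chord crosses $r$ in $C$, so $C$ is connected. The chords of $C_{2}$ form the first component of $C - r$, and $W$ is the shortest factor of $C$ containing the sink of $r$ and the other components of $C - r$. So the rule is injective.

For surjectivity, write a connected $C$ with $|C| \geqslant 2$ as $r\,\dt^{a}X$ with $\widehat{X}$ the sink block of $r$, and let $B$ be the first component of $C - r$. The first point of $X$ is a source of $B$. A chord of $C - r$ outside $B$ crosses no chord of $B$, so it covers either all endpoints of $B$ or none. It cannot cover the first point of $X$, so it covers none. Hence $X$ ends with the last endpoint of $B$, as a gap following that endpoint would be uncovered in $\widehat{X}$, and each chord of $C - r$ outside $B$ lies between two consecutive endpoints of $B$. The chords between two such endpoints can cross only each other and $r$, and they can cross $r$ only if its sink lies there too. By connectedness, they all lie between the same two endpoints as the sink of $r$. Let $W$ be the shortest factor containing them and that sink, and write $X = UWV$. Then $C_{2} = U\,\underline{\dt}\,V$ has chord set $B$ and is connected. So is $C_{1} = r\,\dt^{a}\,W$, because every component of $C - r$ contains a chord crossing $r$. This triple maps to $C$.

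For (i), the chord of index $i$ in $C_{2}$ has index $i + 1$ in $C$, and the chord of index $i \geqslant 2$ in $C_{1}$ has index $|C_{2}| + i$ in $C$. All of these chords keep their right neighbors, and $r$ is not terminal in $C$. Thus $t_{1}(C) = t_{1}(C_{2}) + 1$, and $f_{C}$ is $f_{C_{1}}f_{C_{2}}$ times one new factor. If $|C_{1}| = 1$, it is the factor $f_{0}$ for $r$, which has ceased to be terminal. Otherwise $r$ is already nonterminal in $C_{1}$, and the new factor records the step from the last chord of $C_{2}$, at index $|C_{2}| + 1$, to the first terminal chord of $C_{1}$, at index $|C_{2}| + t_{1}(C_{1})$. Either way it equals $f_{t_{1}(C_{1})-1}$.

For (ii) and (iii), recall that $\widehat{W}$ is indecomposable and contains a dot. Substituting it for a dot of any dotted diagram therefore changes only the block containing that dot, which remains a single block. We now compare the tail of each chord before and after the insertion.
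\begin{itemize}
\item For a chord of $C_{1}$ other than $r$, the tail gains the blocks of $\widehat{V}$ at its end. This affects neither valency nor tightness.
\item For a chord of $C_{2}$, either the tail is unchanged, or $\widehat{W}$ is substituted for a dot other than the sink of that chord. The valency is unaffected, and so is tightness, because $\widehat{W}$ contains a dot.
\item For $r$, the tail consists of $a$ single dots and the sink block, which changes from $\widehat{W}$ to $U\widehat{W}V$. So the valency remains $a$, and $r$ is tight in $C$ if and only if it is tight in $C_{1}$ and $U$ contains no dot. \qedhere
\end{itemize}
\end{proof}

\subsection{The recurrence for dotted diagrams}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $\mathcal{A}$ be the set of all connected dotted diagrams in the binomial case, and the set of tight ones in the divided power case. Writing $d(C)$ for the number of dots of $C$, put
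\begin{align*}
A_{n} = \sum_{\substack{C \in \mathcal{A} \\ t_{1}(C) = n+1}}f_{C}\phi_{C}x^{|C|}u^{d(C)} \in x^{n+1}K[[x,u]].
\end{align*}
We check (\ref{rec_eq}). By Lemma~\ref{insert_lem}(i), the only diagrams with $t_{1} = 1$ are the one-chord diagrams $r\,\dt^{a}\,r$. These are tight and have $f_{C} = 1$ and $\phi_{C} = \phi_{a}$, so $A_{0} = x\phi(u)$.

By Lemma~\ref{insert_lem}, the diagrams counted by $A_{n+1}$ correspond to the choices of $C_{1} \in \mathcal{A}$, of $C_{2} \in \mathcal{A}$ with $t_{1}(C_{2}) = n + 1$, and of a dot of $C_{2}$, which in the divided power case must be the first. Such a choice contributes
\begin{align*}
\Big(f_{t_{1}(C_{1})-1}f_{C_{1}}\phi_{C_{1}}x^{|C_{1}|}u^{d(C_{1})}\Big)\Big(f_{C_{2}}\phi_{C_{2}}x^{|C_{2}|}u^{d(C_{2})-1}\Big).
\end{align*}
The first factor sums over $C_{1}$ to $\sum_{j}f_{j}A_{j} = \gamma$. In both cases the sum of $u^{d(C_{2})-1}$ over the permitted dots of $C_{2}$ is $\partial u^{d(C_{2})}$, so the second factor sums to $\partial A_{n}$. Hence $A_{n+1} = \gamma\,\partial A_{n}$.

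By Proposition~\ref{rec_prop}, the unique solution of (\ref{tree_eq}) is $\sum_{n}A_{n}(0)L(e_{n})$. Setting $u = 0$ keeps just the members of $\mathcal{A}$ without dots. These form $\mathcal{C}$ in the binomial case and, by Lemma~\ref{tight_lem}, $\mathcal{C}_{top}$ in the divided power case. Substituting $e_{n} = y^{n}/n!$ or $e_{n} = y^{n}$ gives the two formulas.
\end{proof}

\end{document}
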